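\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal Fixed Beamforming Networks Versus the Butler Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An antenna array feeds a passive fixed beamforming network (FBN), and a switch connects the strongest ports to RF chains. We ask how many chains are needed to collect all but a fraction $\eps$ of the power of a plane wave from an unknown direction. On a large linear array, the Butler matrix needs $\Theta(1/\eps)$ chains. We prove that the optimum over all passive networks is $\Theta(\ln^2(1/\eps))$, with leading constant between $1/\pi^2$ and $0.372$, and we find the optimal order for every array size. Up to the same factor in the number of chains, one fixed network matches the best network adapted to the channel statistics, on every spatially stationary Rician channel. For planar arrays the answer depends on the shape: it is $\Theta(\ln^4(1/\eps))$ for a square and $\Theta(\eps^{-1/2})$ for a disc.
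\end{abstract}

\section{Introduction}

A base station with many antennas and few RF chains must discard most of its ports. \emph{Beam selection} reduces the resulting loss by placing an FBN before the switch, so that the received power is concentrated on a few ports. The usual FBN is the Butler matrix \cite{butler}, which performs a discrete Fourier transform (DFT).

Molisch and Zhang \cite{molisch} showed the benefit of this network in correlated channels. Bai, Ghassemzadeh, Miller, and Tarokh \cite{bai} proved that it outperforms antenna selection in Rician channels, with a gain proportional to the number of antennas. It does not collect the full array gain, because a wave arriving between two beams leaks into all ports \cite{xie,cebeci}. Networks designed from the channel statistics can do better \cite{sudarshan}, but they must be retuned when the user moves.

It is therefore natural to ask how good a fixed network can be. Allen \cite{allen} and Stein \cite{stein} showed that passivity prevents beam shapes from being chosen freely. Taner and Studer \cite{taner} raised the question of whether the DFT is the optimal sparsifying transform for such channels, and proved a local optimality property for an $\ell^4$ criterion. We know of no earlier result that determines the number of chains required by the best passive network.

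In this paper, we determine that number up to absolute constants. For linear arrays, the optimal leakage with $L$ chains is $\exp(-\Theta(\sqrt L))$, while that of the Butler matrix is $\Theta(1/L)$. The main new results are the converses, which allow any number of ports and arbitrary beam shapes. Their analytic ingredient in the linear case is the classical harmonic measure argument for the uncertainty principle \cite{havin}. Our network for linear arrays adapts the discrete multiwavelets of Alpert, Beylkin, Coifman, and Rokhlin \cite{alpert}. It relies on the Cauchy structure of off-grid DFT coefficients, used by Dutt and Rokhlin \cite{dutt}, and on low-rank approximation by rational functions \cite{beckermann}.

Section II describes the model. Section III treats line-of-sight (LOS) channels and linear arrays. Section IV compares fixed and adapted networks in correlated fading, and Section V treats planar arrays. Section VI concludes, and the longer proofs are collected in the Appendix.

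\section{The System Model}

The antennas occupy a set $\Omega\subset\Z^d$ of $M$ points, with $d=1$ or $2$. A \emph{linear array} has $\Omega=\{0,\dots,M-1\}$. Write $e(t)=\exp(2\pi\sqrt{-1}\,t)$ and $\T=\mathbb R/\Z$. A plane wave with spatial frequency $\theta\in\T^d$, called its direction, gives the unit vector
\[
a(\theta)=M^{-1/2}\big(e(k\cdot\theta)\big)_{k\in\Omega}.
\]
A \emph{passive network} is an $N\times M$ matrix $B$ with $B^*B\preceq I$. The number $N$ of ports is arbitrary.

Let $S_L(x)$ be the sum of the $L$ largest values of $|x_n|^2$, or of all of them if $L>N$. With independent noise of equal power in the RF chains, selecting $L$ ports and applying maximal-ratio combining to a channel $h$ gives an SNR proportional to $S_L(Bh)$. For $\E\|h\|^2=1$, define the \emph{leakage} and the \emph{average LOS leakage} by
\[
\ell_L(B,h)=1-\E S_L(Bh),\qquad
\ell_L(B)=\int_{\T^d}\ell_L(B,a(\theta))\,d\theta .
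\]
The quantity of interest is
\[
L^*(\eps)=\min\{L:\ \ell_L(B)\le\eps\text{ for some passive }B\}.
\]

\emph{Notation:} Throughout, $0<\eps\le1/2$,
\[
\Lambda=\ln(1/\eps),\qquad \Phi=\Lambda\min\{\Lambda,\ \ln(1+M/\Lambda)\}.
\]
The positive constants $c,C$ and those in $O(\cdot)$ and $\Theta(\cdot)$ are absolute. We write $|E|$ for the measure of $E\subset\T^d$, and $\|P\|$ for the $L^2(\T^d)$ norm.

\section{Selection Gains in Line-of-Sight Channels}

In this section and the next, the array is linear.

\subsection{The Butler Matrix}

Up to port phases and a common shift of its beams, the Butler matrix is $F_{nk}=M^{-1/2}e(-nk/M)$. With $z=e(\theta)$ and $\zeta_n=e(n/M)$, its output $x=Fa(\theta)$ satisfies
\begin{equation}\label{butler}
x_n=\frac{1-z^M}{M}\,\frac{\zeta_n}{\zeta_n-z},\qquad
|x_n|^2=\frac{\sin^2(\pi M\theta)}{M^2\sin^2(\pi(\theta-n/M))}.
\end{equation}
The strongest ports are those nearest to $\theta$. Hence
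\[
\lim_{M\to\infty}\ell_L(F)=\int_{|u|>L/2}\frac{\sin^2\pi u}{(\pi u)^2}\,du
\sim\frac{2}{\pi^2L}\qquad(L\to\infty).
\]
For $L=1$, the collected fraction tends to $0.773\ldots$. A known extremal constant shows that no passive network improves on this by more than $0.3$ dB.

\begin{lemma}
$\limsup_{M\to\infty}\sup_B\,(1-\ell_1(B))<0.8289$.
\end{lemma}

\begin{IEEEproof}
Let $c_M$ be the maximum of $\int|P|^4/\|P\|^4$ over $P(\theta)=\sum_{k=0}^{M-1}b_ke(k\theta)$. It is known that $c_M/M\to0.68698\ldots$ \cite{garsia,goldstein}. The functions $P_n=\sqrt M(Ba)_n$ satisfy $\sum_n\|P_n\|^4\le\sum_n\|P_n\|^2\le M$. Therefore
$1-\ell_1(B)\le M^{-1}(\sum_n\int|P_n|^4)^{1/2}\le(c_M/M)^{1/2}$.
\end{IEEEproof}

\subsection{A Limit on All Passive Networks}

The next lemma says that a beam confined to a small set of directions makes little use of the antennas near an end of the array. The set need not be an interval.

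\begin{lemma}\label{edge}
Let $P(\theta)=\sum_{k\ge0}b_ke(k\theta)$ be a finite sum, let $|E|\le\tau<1$, and put $r=\int_{\T\setminus E}|P|^2$. For $y>0$ and $A\ge1$,
\begin{equation}\label{sharp}
\sum_k|b_k|^2\exp(-2yk)\le A^{\eta(\tau,y)-1}\big(\|P\|^2+Ar\big),
\end{equation}
where $\eta(\tau,y)=\frac2\pi\arctan\big(\coth\frac y2\,\tan\frac{\pi\tau}2\big)\le\tau(1+2/y)$. In particular, if $0<\tau\le1/8$, then
\begin{equation}\label{crude}
\sum_{k\le(\ln A)/(128\tau)}|b_k|^2\le A^{-1/2}\|P\|^2+A^{1/2}r .
\end{equation}
\end{lemma}

\begin{IEEEproof}
The Poisson kernel at radius $\exp(-y)$ is symmetric and decreasing, with maximum $\coth(y/2)\le1+2/y$. Its integral over a set of measure at most $\tau$ is at most its integral over the centered arc of length $\tau$, which is $\eta=\eta(\tau,y)$.

Let $G$ be the outer function on the unit disc with boundary values $|G|^2=1$ on $E$ and $|G|^2=A$ elsewhere. Since $\ln|G|^2$ is the Poisson integral of its boundary values, $|G|^2\ge A^{1-\eta}$ at radius $\exp(-y)$. Regard $P$ as a polynomial on the disc. The mean of $|PG|^2$ at that radius is at most its mean on the boundary, which is at most $\|P\|^2+Ar$. This proves \eqref{sharp}.

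For \eqref{crude}, take $y=16\tau$. Then $\eta\le1/4$, and $\exp(2yk)\le A^{1/4}$ in the stated range.
\end{IEEEproof}

A network with small leakage must collect the power of the end antennas too. By Lemma \ref{edge}, it can do so only through ports that are selected for many directions. Counting these ports at every scale gives the converse.

\begin{theorem}\label{converse}
For all $M$ and $\eps$, we have $L^*(\eps)\ge c\Phi$. As $\eps\to0$, uniformly in $M\ge1/\eps$,
\[
L^*(\eps)\ge\big(\pi^{-2}-o(1)\big)\Lambda^2 .
\]
\end{theorem}

\subsection{A Network of Optimal Order}

The matching network is a Butler matrix followed by a binary tree of unitary stages, each of size $O(\Lambda)$. Let $J=\lceil\log_2M\rceil$, and divide $\T$ into $2^J$ equal half-open arcs, called \emph{cells}. Put $\beta=(2+\sqrt3)^2/2$.

\begin{theorem}\label{network}
For all $M$ and $\eps$, there is an $M\times M$ unitary network $B_\eps$ with the following properties.
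\begin{enumerate}
\item For each cell, one set of $O(\Phi)$ ports collects power at least $1-\eps$ from $a(\theta)$ for every $\theta$ in the cell.
\item As $\eps\to0$, uniformly in $M$, we have $\ell_L(B_\eps,a(\theta))\le\eps$ for every $\theta$ with
\[
L\le\Big(\frac1{2\ln2\,\ln\beta}+o(1)\Big)\Lambda^2=(0.3716\ldots+o(1))\Lambda^2 .
\]
\end{enumerate}
\end{theorem}

The two theorems together give the following law.

\begin{corollary}
For all $M$ and $\eps$, we have $L^*(\eps)=\Theta(\Phi)$. As $L\to\infty$, uniformly in $M\ge\exp(4\sqrt L)$,
\[
\exp\big(-(\pi+o(1))\sqrt L\big)\le\inf_B\ell_L(B)\le\exp\big(-(1.64-o(1))\sqrt L\big).
\]
\end{corollary}

\section{Fixed Networks Versus Adapted Networks}

A \emph{stationary Rician channel} has the form
\begin{equation}\label{rice}
h=\sqrt{\frac K{K+1}}\,e(\psi)a(\theta_0)+\sqrt{\frac1{K+1}}\,g ,
\end{equation}
where $0\le K\le\infty$ and $g$ is circularly symmetric complex Gaussian with covariance $\int aa^*d\mu_0$. The angular spectrum $\mu_0$ is an arbitrary probability measure on $\T$. The uniform measure gives the channel of \cite{bai}, up to normalization.

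An \emph{adapted} network may be designed with knowledge of the law of $h$. The least leakage it can attain with $L$ chains is $\ell_L^{\rm ad}(h)=\inf_B\ell_L(B,h)$. The network $B_\eps$ depends only on $M$ and $\eps$, yet it competes with all adapted networks at once.

\begin{theorem}\label{fading}
Let $0<\delta\le1/2$, $L\ge1$, and $L'\ge C\delta^{-2}\Phi L$. For every channel \eqref{rice},
\[
\ell_{L'}(B_\eps,h)\le\eps+\frac{\ell_L^{\rm ad}(h)}{(1-\delta)^2}.
\]
Conversely, any passive network that satisfies this inequality for $L=1$ and all channels \eqref{rice} needs $L'\ge c\Phi$.
\end{theorem}

Thus fixing the network costs a factor of order $\Phi\le\ln^2(1/\eps)$ in RF chains. The first step of the proof is a threshold bound of the kind used for nonlinear approximation in the Karhunen--Lo\`eve basis; see \cite{litvak,gao} for that problem.

\section{Planar Arrays}

For planar arrays, the order of $L^*(\eps)$ depends on the boundary of the aperture. A curved boundary can rule out a polylogarithmic number of chains.

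\begin{theorem}\label{planar}
There are absolute constants $\eps_0>0$ and $C_0\ge1$ such that, for $\eps\le\eps_0$ and every integer $R\ge C_0/\eps$,
\[
L^*(\eps)=
\begin{cases}
\Theta(\Lambda^4),&\Omega=\{0,\dots,R-1\}^2,\\
\Theta(\eps^{-1/2}),&\Omega=\{k\in\Z^2:|k|\le R\}.
\end{cases}
\]
The networks attaining these orders have leakage at most $\eps$ in every direction.
\end{theorem}

For the disc, we use Bessel function estimates and the parabolic decomposition familiar from spherical summation \cite{fefferman}, together with the tight frames of \cite{painless}. Related wave packets on the disc were constructed by Hughes, Israel, and Mayeli \cite{hughes} to estimate eigenvalues of limiting operators.

\section{Conclusion}

We found the order of the number of RF chains required by the best passive FBN for linear, square, and disc-shaped arrays. On large linear arrays, the Butler matrix is within $0.3$ dB of optimal with one chain, but its leakage decays far more slowly than the optimum as chains are added. One fixed network serves all stationary Rician channels with an overhead of optimal order. We did not determine the exact leading constant, nor whether the Butler matrix is exactly optimal for $L=1$. Our construction is not tuned for small $L$.

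\appendix

The converses share the following setup. Suppose $\ell_L(B)\le\eps$. Let $E_n$ be the set of directions for which port $n$ is selected, with ties broken by index. Put
\[
P_n(\theta)=\sum_kB_{nk}e(k\cdot\theta),\qquad
r_n=\int_{\T^d\setminus E_n}|P_n|^2,\qquad
w_k=\sum_n|B_{nk}|^2 .
\]
Passivity gives $\|P_n\|\le1$, $w_k\le1$, and $\sum_n\|P_n\|^2=\sum_kw_k\le M$. Since $M\ell_L(B)=M-\sum_n\int_{E_n}|P_n|^2$,
\begin{equation}\label{budget}
\sum_{k\in\Omega}(1-w_k)+\sum_nr_n\le\eps M .
\end{equation}
Let $\mathcal N(\tau)$ be the number of ports with $|E_n|>\tau$. Then
\begin{equation}\label{layer}
\int_0^1\mathcal N(\tau)\,d\tau=\sum_n|E_n|\le L .
\end{equation}
Each row of $B$ has norm at most one. Summing $w_k$ over a set $\mathcal K\subset\Omega$ therefore gives
\begin{equation}\label{count}
\mathcal N(\tau)\ge\#\mathcal K-\eps M-\sum_{n:\,|E_n|\le\tau}\ \sum_{k\in\mathcal K}|B_{nk}|^2 .
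\end{equation}

\begin{IEEEproof}[Proof of Theorem \ref{converse}]
\emph{The order.} We may assume $\eps\le1/36$, since otherwise $\Phi$ is bounded and $L\ge1$. Put
\[
b=\Lambda/128,\qquad \tau_0=\min\{1/8,\ b/(6\sqrt\eps M)\}.
\]
For $\tau\le\tau_0$, take $\mathcal K=\{k\in\Omega:k\le b/\tau\}$. By \eqref{crude} with $A=1/\eps$ and by \eqref{budget}, the double sum in \eqref{count} is at most $2\sqrt\eps M$. Hence
\[
\mathcal N(\tau)\ge\min\{M,b/\tau\}-3\sqrt\eps M
\ge\tfrac12\min\{M,b/\tau\}\ge\frac{bM}{2(b+M\tau)} .
\]
Integration over $(0,\tau_0)$ yields
\[
L\ge\frac b2\min\Big\{\ln\Big(1+\frac{16M}\Lambda\Big),\ \ln\Big(1+\frac1{6\sqrt\eps}\Big)\Big\}\ge c\Phi .
\]

\emph{The constant.} Assume $M\ge1/\eps$ and, as we may, $L\le\Lambda^2$. Fix $0<\delta<1/4$, and choose $\kappa>0$ with $\arctan\kappa\ge(1-\delta)\kappa$. For $u\in[\delta\Lambda,(1-\delta)\Lambda]$, set
\[
\tau=\frac{\exp(-u)}{\eps M},\qquad y=\pi\kappa\tau,\qquad
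m=\Big\lfloor\frac{(1-3\delta)u}{\pi^2\tau}\Big\rfloor .
\]
The estimates below hold for all sufficiently small $\eps$, uniformly in $u$ and $M$. We have $\tau\le\eps^\delta$ and $m\le\Lambda\eps^\delta M\le M/2$. As $\tau\to0$, $1-\eta(\tau,y)$ tends to $\frac2\pi\arctan\kappa$, so it is eventually at least $\frac{2\kappa}\pi(1-2\delta)$. Also $2ym\le\frac{2\kappa}\pi(1-3\delta)u$. With $\gamma=2\kappa\delta^2/\pi$, it follows that
\begin{equation}\label{small}
\exp\big(2ym-(1-\eta(\tau,y))u\big)\le\eps^\gamma .
\end{equation}

We bound $\sum_n\sum_{k<m}|B_{nk}|^2$ over two classes of ports. By \eqref{layer}, at most $\Lambda^3/\tau$ ports have $\tau/\Lambda<|E_n|\le\tau$. Apply \eqref{sharp} to them with $A=\exp(u)$. Since $A\sum_nr_n\le1/\tau$, their total is at most $\eps^\gamma(\Lambda^3+1)/\tau$.

For the ports with $|E_n|\le\tau/\Lambda$, take $A=1/\eps$. Here $\eta(\tau/\Lambda,y)\le D/\Lambda$ with $D=1+2/(\pi\kappa)$. By \eqref{sharp} and \eqref{small}, their total is at most
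\[
2\eps M\exp(D+2ym)=\frac2\tau\exp(D+2ym-u)\le\frac{2\exp(D)\,\eps^\gamma}\tau .
\]

Both totals are $o(1/\tau)$, and so is $\eps M$. The same bounds hold for the last $m$ antennas, because $e((M-1)\theta)\overline{P_n(\theta)}$ has the same modulus as $P_n$ and reverses the order of the coefficients. Take $\mathcal K$ in \eqref{count} to be the first $m$ and last $m$ antennas. Then
\[
\mathcal N(\tau)\ge2m-o(1/\tau)\ge\frac{2(1-4\delta)u}{\pi^2\tau}.
\]
Since $|d\tau|=\tau\,du$, \eqref{layer} gives $L\ge(1-4\delta)(1-2\delta)\Lambda^2/\pi^2$. Now let $\delta\to0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{network}]
A dyadic arc $I$ of \emph{height} $i\in\{0,\dots,J\}$ has length $l=2^{i-J}$, so the cells have height zero. It contains at most $2^i$ of the points $n/M$. Let $\C^I\subset\C^M$ be the corresponding coordinate subspace, and let $x_I$ be the projection of $x=Fa(\theta)$ onto it.

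Call $I$ \emph{far} from $\theta$ if $l\le1/4$ and its center $\theta_I$ is at distance at least $l$ from $\theta$. Otherwise call it \emph{near}. At each height, at most two arcs are near a given $\theta$, and at most three are near some point of a given cell.

\emph{Approximation on far arcs.} We claim that for every $I$ and integer $p\ge0$, there is a subspace $W_{I,p}\subset\C^I$ of dimension at most $p$ such that
\begin{equation}\label{far}
\operatorname{dist}(x_I,W_{I,p})\le4\beta^{-p}\|x_I\|\quad\text{whenever $I$ is far from $\theta$}.
\end{equation}
Assume $p\ge1$ and $l\le1/4$, the other cases being trivial. The quantity $s=\tan(\pi(t-\theta_I))/\tan(\pi l/2)$ is a M\"obius function of $\zeta=e(t)$. It satisfies $|s|\le1$ for $t\in I$, and $2\le|s|\le\infty$ for $t=\theta$. With $T_p$ the Chebyshev polynomial, write
\[
f(\zeta)=\frac{T_p(s)}{s^pT_p(2/s)}=\frac{u(\zeta)}{v(\zeta)},
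\]
where $u,v$ are coprime polynomials of degree at most $p$. For real $|s|\le1$, we have $|T_p(s)|\le1$ and
\[
s^pT_p(2/s)=\tfrac12\big[(2+\sqrt{4-s^2})^p+(2-\sqrt{4-s^2})^p\big]\ge\tfrac12(2+\sqrt3)^p .
\]
For real $|s|\ge2$, we have $|T_p(2/s)|\le1$ and $|T_p(s)/s^p|\ge\frac12((2+\sqrt3)/2)^p$. Hence $|f(\zeta_n)/f(z)|\le4\beta^{-p}$ for $n/M\in I$, with $1/\infty=0$. By \eqref{butler},
\[
x_n\Big(1-\frac{f(\zeta_n)}{f(z)}\Big)
=\frac{1-z^M}{Mu(z)}\cdot\frac{\zeta_n}{v(\zeta_n)}\cdot
\frac{v(\zeta_n)u(z)-u(\zeta_n)v(z)}{\zeta_n-z}.
\]
The last factor is a polynomial in $\zeta_n$ of degree less than $p$. So the span of the vectors $(\zeta_n^j/v(\zeta_n))_{n/M\in I}$, $1\le j\le p$, satisfies \eqref{far}.

\emph{The network.} Let $H$ be the least nonnegative integer with $64(H+1)2^{-H}\le\eps$. Then $H=\Theta(\Lambda)$, and $H\sim\Lambda/\ln2$ as $\eps\to0$. Put
\[
p_i=\Big\lceil\frac{(H-i)\ln2}{2\ln\beta}\Big\rceil,\qquad 0\le i\le H .
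\]
Process the heights $i=0,\dots,\min\{H,J\}$ in order. For a cell, let $V_I=\C^I$. For a higher arc with halves $I',I''$, let $V_I=U_{I'}\oplus U_{I''}$. Choose a subspace $U_I\subset V_I$ of dimension $\min\{p_i,\dim V_I\}$ containing the orthogonal projection of $W_{I,p_i}$ onto $V_I$. The \emph{ports of $I$} are an orthonormal basis of $V_I\ominus U_I$. They lie in $\C^I$ and are orthogonal to $W_{I,p_i}$.

If $H\le J$, the last spaces $U_I$ are zero because $p_H=0$. If $H>J$, one space $U_{\T}$ remains, and an orthonormal basis of it supplies at most $p_0$ \emph{extra ports}. All the ports together form an orthonormal basis of $\C^M$. Let $B_\eps$ be $F$ followed by the change to this basis.

\emph{The leakage.} Select the extra ports and the ports of all near arcs. Every point $n/M$ in a far arc of height $i$ is at distance at least $l/2$ from $\theta$. Put $D=Ml/2>2^{i-2}$. Since $|x_n|\le1/(2M\operatorname{dist}(\theta,n/M))$,
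\[
\sum_{I\text{ far, height }i}\|x_I\|^2
\le\min\Big\{1,\ \frac12\sum_{j\ge0}\frac1{(D+j)^2}\Big\}\le\frac1D\le2^{2-i}.
\]
By \eqref{far}, the unselected ports of height $i$ carry power at most $16\beta^{-2p_i}2^{2-i}\le64\cdot2^{-H}$. The total over all heights is at most $\eps$.

\emph{The number of chains.} Since $p_{i-1}\le p_i+1$, an arc of height $i$ has at most $p_i+2$ ports. The number selected is thus at most
\[
p_0+2\sum_{i=0}^H(p_i+2)=\frac{H^2\ln2}{2\ln\beta}+O(H),
\]
which proves part 2.

To serve a whole cell, we select at most three arcs per height, each with $O(\Lambda)$ ports. An arc has no ports unless $2^i>p_i\ge(H-i)/6$, and this forces $H/7<2^i<2M$. So $O(\min\{\Lambda,1+\ln(1+M/\Lambda)\})$ heights contribute. This proves part 1 when $M\ge\Lambda$. When $M<\Lambda$, we have $M=O(\Phi)$ and may select every port.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{fading}]
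Write $\E hh^*=\int aa^*d\mu$, where $\mu$ is the probability measure formed from $\mu_0$ and the LOS atom. Let $B$ be any passive network, and put $q=\lceil L/\delta\rceil$. Appending the rows of $(I-B^*B)^{1/2}$ and zero rows cannot increase the leakage, so assume $B^*B=I$ and $N>q$. Put $x=Bh$, and order the ports so that $v_n=\E|x_n|^2$ is nonincreasing. We first show that
\begin{equation}\label{tail}
\ell_L(B,h)\ge(1-\delta)\sum_{n>q}v_n .
\end{equation}
Assume $v_q>0$, since otherwise this is trivial, and put $t=v_q/(2\delta)$. Every realization satisfies
\[
\|x\|^2-S_L(x)\ge\sum_n\min\{|x_n|^2,t\}-Lt .
\]
Each $x_n$ is a constant plus a circular Gaussian variable, so $\E|x_n|^4\le2v_n^2$. For $v_n>0$, put $v=\min\{v_n,v_q\}$ and $Y=|x_n|^2v/v_n\le|x_n|^2$. Since $\min\{Y,t\}\ge Y-Y^2/(4t)$,
\[
\E\min\{|x_n|^2,t\}\ge v-\frac{v^2}{2t}\ge(1-\delta)v .
\]
Summing over $n$ and using $(1-\delta)qv_q\ge Lt$ proves \eqref{tail}.

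Now let $f(\theta)=\sum_{n\le q}|(Ba(\theta))_n|^2$. This is a trigonometric polynomial of degree less than $M$, with $0\le f\le1$ and $\int f\le q/M$. Bernstein's inequality gives $\int|f'|\le2\pi M\int f$. Therefore
\[
\sum_{\text{cells }I}\sup_If\le2^J\!\int f+\int|f'|\le9q .
\]
So at most $9q/\delta\le18L/\delta^2$ cells meet $\{f>\delta\}$. Let $G$ be their union. Then
\[
(1-\delta)\,\mu(\T\setminus G)\le\int(1-f)\,d\mu=\sum_{n>q}v_n .
\]
Select the $O(\delta^{-2}L\Phi)$ ports of $B_\eps$ that serve these cells. The expected power lost is at most $\eps+\mu(\T\setminus G)$. Applying \eqref{tail} and taking the infimum over $B$ proves the inequality.

For the converse, the channel $h=a(\theta)$ has $\ell_1^{\rm ad}(h)=0$. The network must therefore have $\ell_{L'}\le\eps$, and Theorem \ref{converse} applies.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{planar}]
\emph{The square, upper bound.} Take $B_{\eps/2}\otimes B_{\eps/2}$ and select the product of the two port sets. This collects power at least $(1-\eps/2)^2\ge1-\eps$ with $O(\Lambda^4)$ ports.

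\emph{The square, lower bound.} Put $b=\Lambda/256$, let $\tau_1,\tau_2\le1/8$, and consider a port with $|E_n|\le\tau_1\tau_2$. Let $G$ be the set of $\theta_2$ at which the section of $E_n$ has measure greater than $\tau_1$. Then $|G|\le\tau_2$. Let $\widetilde P$ consist of the terms of $P_n$ with $k_1\le b/\tau_1$. Applying \eqref{crude} in $\theta_1$ with $A=1/\eps$ gives
\[
\int_{\theta_2\notin G}|\widetilde P|^2\le\eps^{1/2}\|P_n\|^2+\eps^{-1/2}r_n .
\]
Next apply \eqref{crude} to $\widetilde P$ in $\theta_2$, with the set $G$ and $A=\eps^{-1/2}$. Integration over $\theta_1$ gives
\[
\sum_{k_1\le b/\tau_1,\ k_2\le b/\tau_2}|B_{nk}|^2\le2\eps^{1/4}\|P_n\|^2+\eps^{-3/4}r_n .
\]
By \eqref{budget}, the sum over all such ports is at most $3\eps^{1/4}M$.

Let $m=\lfloor\Lambda/40\rfloor$, $\eps^{1/10}R\le\sigma\le\eps^{1/20}R$, and $\tau=b^2/\sigma^2$. Let $\mathcal K$ be the union of the lattice rectangles
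\[
0\le k_1\le\sigma2^{-j},\qquad0\le k_2\le\sigma2^j,\qquad j=0,\dots,m-1 .
\]
Their sides lie between $\eps^{1/8}R$ and $\eps^{1/40}R$. For small $\eps$, they are therefore contained in $\Omega$, and the preceding bound applies to each with $\tau_1=b2^j/\sigma$ and $\tau_2=b2^{-j}/\sigma$. Their parts with $k_2>\sigma2^{j-1}$ are disjoint, so $\#\mathcal K\ge m\sigma^2/4$. Since $\sigma^2\ge\eps^{1/5}M$, \eqref{count} yields
\[
\mathcal N(\tau)\ge\frac{m\sigma^2}4-(3m+1)\eps^{1/4}M\ge\frac{mb^2}{8\tau}.
\]
As $\sigma$ varies, $\ln\tau$ covers an interval of length $\Lambda/10$. By \eqref{layer}, $L\ge mb^2\Lambda/80\ge c\Lambda^4$.

\emph{The disc, lower bound.} Put $g_n=P_n1_{E_n}$, and let $Q(k)=(\sum_n|\hat g_n(k)|^2)^{1/2}$ for $k\in\Z^2$. Set $w_k=0$ outside $\Omega$. The triangle inequality and Parseval's identity give $\sum_k(Q(k)-\sqrt{w_k})^2\le\sum_nr_n$. Also $(1-\sqrt{w_k})^2\le1-w_k$. Hence \eqref{budget} implies
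\begin{equation}\label{close}
\sum_{k\in\Z^2}\big(Q(k)-1_\Omega(k)\big)^2\le2\eps M .
\end{equation}

Fix a smooth odd function $\psi$ supported in $[-1,1]$, with $0\le\psi\le1$ on $[-1,0]$ and $\psi=1$ on $[-3/4,-1/4]$. Let $w=C_1\eps R$, where $C_1$ is a large absolute constant. Choose $\eps_0$ so that $w\le R/2$, and define $\phi(k)=\psi((|k|-R)/w)$ on $\mathbb R^2$. Using $Q^2\ge\frac12-(Q-1)^2$ on $\Omega$ and \eqref{close}, we get
\begin{equation}\label{rim}
\sum_k\phi(k)Q(k)^2\ge\frac12\sum_{k\in\Omega}\phi(k)-2\eps M\ge cRw .
\end{equation}
With $D(\theta)=\sum_k\phi(k)e(-k\cdot\theta)$, the left side equals
\begin{equation}\label{kernel}
\sum_n\iint g_n(\theta)\overline{g_n(\theta')}D(\theta-\theta')\,d\theta\,d\theta'
\le\|D\|_\infty\sum_n|E_n|\,\|P_n\|^2\le L\|D\|_\infty .
\end{equation}

It remains to bound $D$. The Bessel functions $J_0(t)$ and $J_1(t)$ are $O(\min\{1,t^{-1/2}\})$, and
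\[
\hat\phi(\xi)=2\pi\int\psi\big((r-R)/w\big)\,rJ_0(2\pi r|\xi|)\,dr .
\]
Since $\psi$ is odd, it has a primitive supported in $[-1,1]$. For $|\xi|\le1/w$, the $r$-derivative of $rJ_0(2\pi r|\xi|)$ is $O(\sqrt{R/w})$ on the annulus $|r-R|\le w$. Integration by parts then gives $|\hat\phi(\xi)|\le Cw^{3/2}R^{1/2}$.

For $|\xi|>1/w$, note that $\Delta^2\phi$ is radial, supported in the same annulus, and $O(w^{-4})$. Therefore
\[
|\hat\phi(\xi)|\le C(w|\xi|)^{-4}Rw\,(R|\xi|)^{-1/2}\le C(w|\xi|)^{-4}w^{3/2}R^{1/2}.
\]
As $w\ge1$, Poisson summation gives $\|D\|_\infty\le Cw^{3/2}R^{1/2}$. By \eqref{rim} and \eqref{kernel}, $L\ge c\sqrt{R/w}$, which is of order $\eps^{-1/2}$.

\emph{The disc, upper bound.} Let $m$ be an integer to be chosen, and put $t=1-|k|/R$. Take smooth dyadic cutoffs $u_0(t),\dots,u_m(t)$ with the following properties. The function $u_0$ is supported in $t\ge1/4$ and equals one for $t\ge1/2$. For $j\ge1$, $u_j$ is supported in $[2^{-j-2},2^{-j}]$. Finally, $\sum_ju_j^2\le1$, with equality for $t\ge2^{-m}$.

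Split each $u_j$, $j\ge1$, by a smooth angular partition into $O(2^{j/2})$ pieces of width $\Theta(2^{-j/2})$ whose squares sum to one. Each resulting window $\chi$ of level $j$ is supported in a rectangle with sides $\Theta(2^{-j}R)$ and $\Theta(2^{-j/2}R)$. It can be written as
\[
\chi(k)=\varphi\big(A^{-1}(k-k_0)\big),
\]
where $\varphi$ is supported in $[-1/4,1/4]^2$ and its derivatives of each order are bounded uniformly over all windows.

Round the entries of $A$ to integers. If $2^{-m}R$ exceeds a large constant, this changes $\varphi$ only by a linear substitution close to the identity. We may thus assume that $A$ is an integer matrix, that $\varphi$ is supported in $(-1/2,1/2)^2$, and that $|\hat\varphi(\xi)|\le C(1+|\xi|)^{-10}$. Put $V=|\det A|=O(2^{-3j/2}M)$.

For each of the $V$ classes $\vartheta\in A^{-T}\Z^2/\Z^2$, give the network the row $V^{-1/2}\chi(k)e(-k\cdot\vartheta)$. No two points in the support of $\chi$ are congruent modulo $A\Z^2$. Orthogonality of characters therefore gives $B^*B=\operatorname{diag}(\sum_\chi\chi(k)^2)$. The network is passive, and it absorbs a fraction $O(2^{-m})$ of the power of any plane wave.

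By Poisson summation, port $(\chi,\vartheta)$ has output of modulus at most
\[
(V/M)^{1/2}\sum_{\nu\in A^T(\vartheta+\Z^2)}|\hat\varphi(\nu-A^T\theta)| .
\]
As $\vartheta$ varies, these index sets partition $\Z^2$. Put $\rho_j=2^{(m-j)/8}$, and select the $O(\rho_j^2)$ ports whose index sets contain a point within distance $\rho_j$ of $A^T\theta$. The other ports of this window carry power at most
\[
\frac VM\Big(\sum_{|\nu-A^T\theta|>\rho_j}|\hat\varphi(\nu-A^T\theta)|\Big)^2\le C2^{-3j/2}\rho_j^{-16}.
\]
Summing over all windows, the leakage is at most $C2^{-m}+C\sum_{j\le m}2^{-j}2^{-2(m-j)}=O(2^{-m})$. The number of selected ports is at most $C\sum_{j\le m}2^{j/2}2^{(m-j)/4}=O(2^{m/2})$. Choose $2^{-m}$ comparable to a sufficiently small constant times $\eps$. The condition on $2^{-m}R$ then holds if $C_0$ is large enough.
\end{IEEEproof}

\end{document}
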